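# Casimir and Helmholtz Forces in Ising Cylinders with a Defect: Exact Scaling Functions in Every Dimension Below the Critical Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fluctuation-induced force depends on the statistical ensemble. At fixed field it is the Casimir force, and at fixed magnetization it is the Helmholtz force. Dantchev and Tonchev computed both for the Ising chain with a defect bond. We determine both, with proofs, for the nearest-neighbour Ising model on long cylinders, in every dimension $d\ge2$ and at every temperature $0<T<T_c$. The defect is an arbitrary interaction of bounded energy per area between two layers. When the length $N$ is comparable to the longitudinal correlation length, we obtain explicit scaling forms of the two partition functions and the two forces, with errors $O((\ln N)^C/N)$. For a plane of defect bonds $K_a$, these are the scaling forms of the chain with a renormalized bond. The renormalization is singular: for any fixed $K_a\ne0$, only the sign of $K_a$ survives. In $d=2$ we find the crossover exactly.

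## 1 Introduction: Fluctuation-induced Forces in Two Ensembles

When a fluctuating medium is confined, its free energy depends on the confining distance, and a force results. The classical examples are the electromagnetic Casimir force [1] and its counterpart in critical fluids [2]; exact results are reviewed in [3]. If the total order parameter is conserved, a different force arises. It was studied in Ginzburg–Landau theory in [4], and was named the *Helmholtz force* in [5].

Most exact results on this force concern the Ising chain. Periodic, antiperiodic and free ends are treated in [5,6]. Dantchev and Tonchev [7] unified these cases by allowing one bond to take an arbitrary value $K_a$. They found both partition functions and their scaling forms, which in the canonical ensemble involve the Bessel functions $I_0$ and $I_1$. Such Bessel laws appeared earlier in [8], and uniform error bounds for them are given in [9]. Other recent work treats a chain with an impurity atom [10], the Nagle–Kardar model [11] and the Gaussian model [12]. We know of no rigorous scaling function of the Helmholtz force for a short-range non-Gaussian model in $d\ge2$.

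Long cylinders are a natural place to look for one. Privman and Fisher [13] argued that below $T_c$ a cylinder behaves as a chain of domains, governed by two nearly equal eigenvalues of the transfer matrix. Borgs and Imbrie [14] proved this picture at sufficiently low temperature, in the grand canonical ensemble with periodic boundary conditions. The magnetization distribution in such pores was simulated in [15].

Here we treat the whole ordered phase, an arbitrary defect, and both ensembles. The Helmholtz force needs much more than a limit law for the magnetization. It requires the probability of one value of the magnetization, and the change of that probability when one layer is added to exponentially many.

Let $Z_{\rm GC}(N,h)$ and $Z_{\rm C}(N,M)$ be the partition functions of $N$ layers at fixed field $h$ and at fixed magnetization $M$. The reference system is the infinite cylinder with the same cross-section. Its free energy per layer is $-\ln\lambda_0(h)$, where $\lambda_0(h)$ is the largest eigenvalue of the transfer matrix. The excess free energies are

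$$
f_{\rm ex}(N,h)=-\ln Z_{\rm GC}+N\ln\lambda_0(h),\qquad
f_{\rm ex}(N,M)=-\ln Z_{\rm C}+\min_h\,[N\ln\lambda_0(h)-hM].
$$

Since $N$ is an integer, we define the total forces by differences:

$$
\beta F_{\rm Cas}=f_{\rm ex}(N,h)-f_{\rm ex}(N+1,h),\qquad
\beta F_{\rm H}=f_{\rm ex}(N,M)-f_{\rm ex}(N+1,M'). \tag{1}
$$

Negative forces are attractive. The choice $M'=M$ conserves the total magnetization. We allow other values of $M'$ so as to cover fixed magnetization per site as well.

The model is defined in Sec. 2. Sections 3 and 4 give the grand canonical partition function and the Casimir force. Sections 5 and 6 give the main results, the canonical partition function and the Helmholtz force. Section 7 determines the effective bond of a defect plane, and Sec. 8 collects the conclusions.

## 2 The Model

A layer is the torus $(\mathbb Z/L\mathbb Z)^{d-1}$, with $L$ even. It has $A=L^{d-1}$ spins. For layer configurations $\sigma,\sigma'$ put

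$$
U(\sigma)=K\sum_{\langle ii'\rangle}\sigma_i\sigma_{i'},\qquad
\sigma\cdot\sigma'=\sum_i\sigma_i\sigma_i',\qquad
s(\sigma)=\frac1A\sum_i\sigma_i ,
$$

where $K=\beta J$. The Hamiltonian of $N$ layers is

$$
-\beta\mathcal H=\sum_{j=1}^N U(\sigma^j)+K\sum_{j=1}^{N-1}\sigma^j\cdot\sigma^{j+1}+D(\sigma^N,\sigma^1)+hM ,
$$

where $M$ is the sum of all spins and is always even. The *defect* $D$ is any real function with $|D|\le D_0A$. The choice $D=K_a\,\sigma\cdot\sigma'$ is a *defect plane*, the analogue of the model of [7]. Inhomogeneous bonds and end walls with surface fields are also allowed.

Define

$$
\mathbf T(\sigma,\sigma')=e^{U(\sigma)/2+K\sigma\cdot\sigma'+U(\sigma')/2},\qquad
\mathbf T_D(\sigma,\sigma')=e^{U(\sigma)/2+D(\sigma,\sigma')+U(\sigma')/2}.
$$

The matrix $\mathbf T$ is symmetric and positive definite, and it commutes with the global spin flip. Its largest eigenvalue $\lambda_0=\lambda_0(0)$ has a positive, even unit eigenvector $\psi_0$. Let $\lambda_1$ be its largest eigenvalue on odd vectors, with unit eigenvector $\psi_1$. Put

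$$
\delta=\xi^{-1}=\ln(\lambda_0/\lambda_1),\qquad
\mu=\langle\psi_0|s|\psi_1\rangle\ge0,\qquad
\psi_\pm=(\psi_0\pm\psi_1)/\sqrt2 .
$$

The defect will enter only through

$$
\Gamma=\langle\psi_0|\mathbf T_D|\psi_0\rangle,\qquad
w_{\alpha\alpha'}=\frac{\langle\psi_\alpha|\mathbf T_D|\psi_{\alpha'}\rangle}{2\Gamma},\qquad \alpha,\alpha'=\pm .
$$

Write $w_\pm=w_{\pm\pm}$, $w_0=w_{+-}+w_{-+}$ and $a=w_++w_-$. Then $a+w_0=1$.

The scaling variables are

$$
x_t=N/\xi,\qquad x_h=2\mu ANh,\qquad m=\frac{M}{\mu AN}.
$$

Throughout, $d\ge2$, $K>K_c$ and $D_0$ are fixed, and $L\to\infty$. The *scaling regime* means that $x_t$ lies in a compact subset of $(0,\infty)$, $x_h$ is bounded, and $m$ lies in a compact subset of $(-1,1)$. All estimates are uniform in $D$ and on these sets. The positive constants $c,C$ may change from line to line, and $\tilde O(f)$ means $O(L^Cf)$.

We shall see that $N\ge e^{cL}$ in the scaling regime. Thus $\tilde O(1/N)$ is $O((\ln N)^C/N)$. A term is called *negligible* if it is smaller than every power of $1/N$. An example is $\exp(CA-NL^{-C})$.

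## 3 On the Behavior of the Model in the Grand Canonical Ensemble

### 3.1 The infinite cylinder

We use the Fortuin–Kasteleyn (FK) measure $\phi$ with cluster weight 2 and edge parameter $1-e^{-2K}$, together with its Markov property, the FKG inequality and monotonicity in boundary conditions [16]. The correlation $\langle\sigma_S\rangle$ of the spins in a set $S$ is the probability that every cluster meets $S$ in an even number of sites. Infinite cylinders are understood as limits of finite ones with free ends.

Let $\Lambda_k$ be a cube of radius $k$. Call it *good* if it contains an open cluster that touches all its faces and includes every open path in $\Lambda_k$ of diameter at least $k$. We need two published facts, valid for all $K>K_c$.

* **(F1)** The probabilities that an edge at the centre of $\Lambda_k$ is open, under wired and under free boundary conditions, differ by less than any inverse power of $k$ as $k\to\infty$.
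* **(F2)** For large $k$, under any boundary condition on $\Lambda_{2k}$, the cube $\Lambda_k$ is good with probability at least $1-e^{-ck}$.

For $d\ge3$, (F1) is due to Duminil-Copin, Goswami and Raoufi [17, Sec. 1.3]. Fact (F2) is due to Pisztora and Bodineau [18], in the form stated in [17, Sec. 3.1]. For $d=2$, both are standard consequences of planar duality and exponential decay in the wired dual model [19]. These tools were combined in a related way, for dynamics on the torus, in [20].

We record two consequences. First, call a slab of consecutive layers *sound at scale $k$* if it has thickness at least $2k$ and all cubes of radius $k$ inside it are good. The large clusters of two good cubes with adjacent centres share a path, so all these clusters are connected. The initial part of a path of diameter at least $k$ crosses a distance $k$ within one such cube. Hence:

> In a sound slab, all open paths of diameter at least $k$ belong to one cluster of the slab.

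By (F2), a slab of $j$ layers is unsound with probability at most $jAe^{-ck}$, provided the doubled cubes avoid the ends and the defect.

Second, take $k=\lfloor L/8\rfloor$ and let $E_i$ be the event that the site $i$ is connected to the boundary of $\Lambda_k(i)$. If $m_0>0$ is the spontaneous magnetization, then

$$
\phi\big(E_i\mid\text{edges outside }\Lambda_{2k}(i)\big)=m_0+o(1). \tag{2}
$$

Indeed, the left side lies between its free and wired values in $\Lambda_{2k}$. These differ by $o(1)$, by (F1) and a monotone coupling, and the wired value tends to $m_0$.

The following spectral information is all we need. Much more is known for $d=2$ from the exact solution, and at low temperature from [14]. Put $\hat{\mathbf T}=\mathbf T/\lambda_0$ and

$$
\gamma=\frac{\ln2}{2L^d},\qquad n=L^{2d}.
$$

**Lemma 1.** *For large $L$ one has $\delta\le e^{-cL}$, and all eigenvalues of $\hat{\mathbf T}$ other than $1$ and $e^{-\delta}$ are at most $e^{-\gamma}$. Moreover, $\mu\to m_0$.*

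*Proof. The splitting.* Take sites $i,i'$ that are $j$ layers apart, with $L\le j\le e^{c'L}$ and $c'$ small. With probability $1-o(1)$, the slab extending $L$ layers beyond both sites is sound at scale $\lfloor L/8\rfloor$. On that event, $i$ and $i'$ are connected exactly when $E_i\cap E_{i'}$ occurs. By (2),

$$
\langle s\psi_0|\hat{\mathbf T}^j|s\psi_0\rangle=m_0^2+o(1). \tag{3}
$$

The vector $s\psi_0$ is odd and has norm at most one, so the left side is at most $e^{-j\delta}$. Taking $j=\lfloor e^{c'L}\rfloor$ bounds $\delta$.

*The even eigenvalues.* Consider a half-infinite cylinder whose end layer is wired according to a partition $\pi$. Couple it monotonically to the cylinder with a fully wired end, revealing $L$ layers at a time. After each step, the revealed edges induce two ordered partitions of the last layer. Once these coincide, use the same edges in both cylinders.

In each step, let $\Sigma$ be the farther half of the new layers. By (F1), (F2) and a union bound, with conditional probability at least $1/2$ the two configurations agree on $\Sigma$ and $\Sigma$ is sound at scale $\lfloor L/8\rfloor$.

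On this event the partitions coincide. To see this, consider a revealed path that joins two sites of the last layer and leaves $\Sigma$. Its initial and final parts both cross $\Sigma$, so they are already connected inside $\Sigma$. The partition is therefore determined by the edges of $\Sigma$.

It follows that, for an even set $S$ in layer $j$, the two values of $\langle\sigma_S\rangle$ differ by at most $2^{-\lfloor j/L\rfloor}$. The value for the partition $\pi$ is

$$
\frac{\langle f_\pi|\hat{\mathbf T}^j|\sigma_S\psi_0\rangle}{\langle f_\pi|\psi_0\rangle},\qquad
f_\pi=e^{U/2}\,\mathbf 1\{\sigma\text{ is constant on each block of }\pi\}.
$$

The vectors $\sigma_S\psi_0$ span the even subspace. So do the $f_\pi$, because $\sigma_i\sigma_{i'}=2\cdot\mathbf 1\{\sigma_i=\sigma_{i'}\}-1$. The differences of the vectors $f_\pi/\langle f_\pi|\psi_0\rangle$ therefore span the even vectors orthogonal to $\psi_0$. Letting $j\to\infty$ at fixed $L$, we find that every even eigenvalue except the largest is at most $2^{-1/L}$.

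*The odd eigenvalues.* The trace of $\hat{\mathbf T}^j$ times the spin flip is nonnegative. Hence the sum of the $j$th powers of the odd eigenvalues is at most the corresponding even sum. For $j=2LA$, the even sum is at most $1+2^A2^{-2A}$. Every odd eigenvalue after the first thus has $j$th power at most $1+2^{-A}-e^{-j\delta}\le1/2$. This proves the bound $e^{-\gamma}$.

Finally, (3) with $j=n$ reads $\mu^2e^{-n\delta}+O(e^{-\gamma n})=m_0^2+o(1)$. ∎

### 3.2 The defect

The norm of $\mathbf T_D/\Gamma$ may be exponentially large in $A$, so the defect cannot be treated as a perturbation. We surround it with $n$ ordinary layers on each side:

$$
\mathbf B=\hat{\mathbf T}^n\,\mathbf T_D\,\hat{\mathbf T}^n/(2\Gamma).
$$

Let $\Pi$ be the orthogonal projection onto the span of $\psi_+$ and $\psi_-$. We write operators on this plane in the basis $\psi_\pm$, with Pauli matrices $\tau_x,\tau_z$.

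The entries of $\mathbf T_D$ lie between $e^{-CA}$ and $e^{CA}$, so $\|\mathbf T_D\|/\Gamma\le e^{CA}$. Since $\gamma n\gg A$, Lemma 1 gives $\mathbf B=\Pi\mathbf B\Pi+o(1)$.

Positivity of the entries of $\mathbf T$ shows that the even unit vector $|\psi_1|$ has $\hat{\mathbf T}$-expectation at least $e^{-\delta}$. Its component orthogonal to $\psi_0$ thus has squared norm $O(\delta/\gamma)=o(1)$. Consequently, $\psi_\pm$ is within $o(1)$ of the nonnegative vector $(|\psi_1|\pm\psi_1)/\sqrt2$.

Since $\mathbf B$ has nonnegative entries, each of the four numbers $\langle\psi_\alpha|\mathbf B|\psi_{\alpha'}\rangle$ is at least $-o(1)\|\mathbf B\|$. Their sum is 1. Hence $\|\mathbf B\|\le2+o(1)\|\mathbf B\|+o(1)$. Using $\Pi\hat{\mathbf T}^n\Pi=\Pi+O(n\delta)$, we conclude that

$$
\|\mathbf B\|\le3,\qquad \Pi\mathbf B\Pi=w+O(n\delta),\qquad w_{\alpha\alpha'}\ge-o(1). \tag{4}
$$

Up to $o(1)$, the $w_{\alpha\alpha'}$ are therefore probabilities.

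### 3.3 The partition function

For complex $y=Ah$, put $\hat{\mathbf T}(y)=e^{ys/2}\hat{\mathbf T}e^{ys/2}$. Define $\mathbf T_D(y)$ in the same way, and define $\mathbf B(y)$ from these matrices. Then

$$
Z_{\rm GC}=2\Gamma\lambda_0^{N-1}\,{\rm Tr}\big[\hat{\mathbf T}(y)^{N-1-2n}\,\mathbf B(y)\big].
$$

Suppose $|y|\le1/n$. Then $\|\hat{\mathbf T}(y)-\hat{\mathbf T}\|\le2|y|\ll\gamma$. Each entry of $\mathbf B$ is a sum of positive weights, and the field multiplies each weight by a factor $1+O(n|y|)$. Thus $\mathbf B(y)-\mathbf B$ is bounded entrywise by $Cn|y|\,\mathbf B$, and its norm is $O(n|y|)$.

On the circles $|\zeta-1|=\gamma/2$ and $|\zeta|=1-\gamma/2$, the resolvent of $\hat{\mathbf T}(y)$ is $O(1/\gamma)$. Integration over these circles [21] gives an analytic spectral projection $\Pi(y)$ of rank two, with

$$
\Pi(y)=\Pi+O(|y|/\gamma),\qquad
\|\hat{\mathbf T}(y)^j(1-\Pi(y))\|\le C\gamma^{-1}e^{-\gamma j/2}.
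$$

Let $V$ be the restriction of $\Pi(y)$ to the range of $\Pi$. It is an isomorphism onto the range of $\Pi(y)$, with inverse $(\Pi\,\Pi(y)\,\Pi)^{-1}\Pi$. Define the analytic $2\times2$ matrices

$$
H(y)=\ln\big[V^{-1}\hat{\mathbf T}(y)V\big],\qquad
G(y)=e^{-(2n+1)H(y)}\,V^{-1}\Pi(y)\mathbf B(y)V .
$$

The logarithm is given by its power series about the identity. Neither matrix depends on $N$.

Differentiating $\Pi(y)^2=\Pi(y)$ gives $\Pi\,\Pi'(0)\,\Pi=0$. The derivative of $V^{-1}\hat{\mathbf T}(y)V$ at zero is therefore

$$
\tfrac12\,\Pi(s\hat{\mathbf T}+\hat{\mathbf T}s)\Pi=\mu\tau_z+O(\delta).
$$

Cauchy's estimate bounds the second derivative of $H$ by a power of $L$. Together with (4), this gives, for $|y|\le L^{-C_1}$ and a suitable constant $C_1$,

$$
H(y)=-\frac\delta2(1-\tau_x)+\mu y\,\tau_z+\tilde O\big(|y|(\delta+|y|)\big),\qquad
G(y)=w+\tilde O(\delta+|y|). \tag{5}
$$

On this disc,

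$$
Z_{\rm GC}=2\Gamma\lambda_0^{N-1}\Big\{{\rm tr}\big[e^{NH(y)}G(y)\big]+\text{negligible}\Big\}, \tag{6}
$$

since the remainder is at most $C2^A\gamma^{-1}e^{-\gamma(N-1-2n)/2}$.

Set $b=x_t/2$ and $v=N\mu y$, so that $v=x_h/2$. For bounded complex $v$, Eq. (5) becomes

$$
NH=H_0+\tilde O(1/N),\qquad G=w+\tilde O(1/N),\qquad H_0=-b+b\,\tau_x+v\,\tau_z . \tag{7}
$$

For real $v$, all entries of $e^{H_0}$ are bounded below by a positive constant. By (4), so is ${\rm tr}(e^{H_0}w)$. Put

$$
x=\sqrt{x_t^2+x_h^2},\qquad \kappa=\frac{x_tw_0+x_h(w_+-w_-)}{x}.
$$

Evaluating the trace in (6) proves the first result.

**Theorem 1.** *In the scaling regime,*

$$
Z_{\rm GC}(N,h)=2\Gamma\lambda_0^{N-1}e^{-x_t/2}\Big[a\cosh\frac x2+\kappa\sinh\frac x2\Big]\big(1+\tilde O(1/N)\big).
$$

## 4 Behavior of the Casimir Force

Adding a layer multiplies the prefactor in (6) by $\lambda_0$ and inserts $e^H=1+H_0/N+\tilde O(N^{-2})$ into the trace. Hence

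$$
\ln\frac{Z_{\rm GC}(N+1,h)}{Z_{\rm GC}(N,h)}=\ln\lambda_0+\frac1N\,\frac{{\rm tr}(H_0e^{H_0}w)}{{\rm tr}(e^{H_0}w)}+\tilde O(N^{-2}).
$$

The ratio of traces equals

$$
-b+\frac x2\,\frac{a\sinh(x/2)+\kappa\cosh(x/2)}{a\cosh(x/2)+\kappa\sinh(x/2)} .
$$

For small real $y$, the function $g=\ln[\lambda_0(h)/\lambda_0]$ is the larger eigenvalue of $H(y)$. By (7),

$$
Ng=-b+\sqrt{b^2+v^2}+\tilde O(1/N). \tag{8}
$$

Since $\sqrt{b^2+v^2}=x/2$, substitution in (1) gives the force.

**Theorem 2.** *In the scaling regime, $N\beta F_{\rm Cas}=X_{\rm Cas}+\tilde O(1/N)$, where*

$$
X_{\rm Cas}=\frac{x\,(\kappa-a)}{(a+\kappa)e^{x}+a-\kappa}.
$$

For $w_+=w_-$ and $w_0/a=e^{-2K_a}$, this is the scaling function of the chain in [7, Sec. 4].

## 5 On the Behavior of the Model in the Canonical Ensemble

Since the magnetization is even,

$$
Z_{\rm C}(N,M)=\frac1\pi\int_{-\pi/2}^{\pi/2}e^{-iM\varphi}\,Z_{\rm GC}(N,i\varphi)\,d\varphi . \tag{9}
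$$

Theorem 1 cannot simply be inserted here. Configurations with a single domain make its scaling form oscillate without decay at large imaginary field. We instead reduce (9) to a closed contour on which $v$ is bounded.

**Large imaginary fields.** We use the conditioning argument of Dobrushin and Tirozzi [22]. Select one checkerboard sublattice in layers $2,\dots,N-1$, and condition on all other spins. The selected spins are then independent, in local fields of size at most $2dK$. Each has a characteristic function of modulus at most $e^{-c\sin^2\varphi}$. Therefore

$$
|Z_{\rm GC}(N,i\varphi)|\le Z_{\rm GC}(N,0)\,e^{-c(N-2)A\sin^2\varphi}. \tag{10}
$$

The spectral radius of a matrix $Y$ equals $\limsup_j|{\rm Tr}\,Y^j|^{1/j}$. Applying (10) to the cylinder without a defect shows that

$$
\text{the spectral radius of }\hat{\mathbf T}(iA\varphi)\text{ is at most }e^{-cA\sin^2\varphi}. \tag{11}
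$$

Choose $r=L^{-C_2}$ with $C_2$ sufficiently large, and put $y=iA\varphi$. By (10), the range $|y|>r$ is negligible in (9), relative to $\Gamma\lambda_0^{N-1}$. On the remaining range we use (6), so that

$$
Z_{\rm C}=\frac{4\Gamma\lambda_0^{N-1}}A\left\{\frac1{2\pi i}\int_{-ir}^{ir}e^{-N\mu my}\,{\rm tr}\big[e^{NH}G\big]\,dy+\text{negligible}\right\}. \tag{12}
$$

**Separating the two phases.** On the annulus $4\delta/\mu\le|y|\le2r$, Eq. (5) gives $\|H-\mu y\tau_z\|\le\mu|y|/3$. There $H$ has two separated, single-valued analytic eigenvalues

$$
\varepsilon_\pm(y)=\pm\mu y+\tilde O(\delta+|y|^2),
$$

with bounded spectral projections $P_\pm$. Thus

$$
{\rm tr}[e^{NH}G]=c_+e^{N\varepsilon_+}+c_-e^{N\varepsilon_-},\qquad c_\pm={\rm tr}(P_\pm G)=O(1).
$$

Consider the square with corners $\pm r\pm ir$. Let $\mathcal C_R$ and $\mathcal C_L$ be its right and left halves, both directed from $-ir$ to $ir$. On the square, Cauchy's estimate gives $\varepsilon_\pm'=\pm\mu+o(1)$. At $y=\pm ir$, Eq. (11) gives ${\rm Re}\,\varepsilon_\pm\le-cr^2/A$.

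Because $m$ stays away from $\pm1$, the function ${\rm Re}(\varepsilon_+-\mu my)$ decreases as one moves left from $\pm ir$. On the left side of the square it equals $-\mu(1-m)r+o(r)$. It is therefore at most $-L^{-C}$ on all of $\mathcal C_L$. In the same way, ${\rm Re}(\varepsilon_--\mu my)\le-L^{-C}$ on $\mathcal C_R$.

The integrand of (12) is analytic in the disc, so we may move its contour to $\mathcal C_R$. The $\varepsilon_-$ term is negligible there. For the $\varepsilon_+$ term we close the contour along $\mathcal C_L$, at negligible cost, and shrink it to the inner circle of the annulus. In the variable $v$ this circle is $|v|=8b$. We obtain

$$
Z_{\rm C}=\frac{4\Gamma\lambda_0^{N-1}}{\mu AN}\left\{\frac1{2\pi i}\oint_{|v|=8b}c_+\,e^{N\varepsilon_+-mv}\,dv+\text{negligible}\right\}. \tag{13}
$$

**Evaluating the integral.** Let $q=v\sqrt{1+b^2/v^2}$. The eigenvalues of $H_0$ are $-b\pm q$, and they are separated on the contour. By (7), $N\varepsilon_+=q-b+\tilde O(1/N)$ and $c_+=c_0+\tilde O(1/N)$, where

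$$
c_0=\frac{w_+(q+v)+w_-(q-v)+w_0b}{2q}.
$$

Substitute $v=\frac b2(\zeta-\zeta^{-1})$. Then $q=\frac b2(\zeta+\zeta^{-1})$ and $dv=q\,d\zeta/\zeta$. The leading integral becomes

$$
\mathcal I=\frac1{2\pi i}\oint c_0\,e^{q-b-mv}\,dv
=\frac{be^{-b}}2\,\frac1{2\pi i}\oint\Big(w_+\zeta+\frac{w_-}\zeta+w_0\Big)\,e^{\frac b2\left[(1-m)\zeta+\frac{1+m}\zeta\right]}\frac{d\zeta}\zeta .
$$

Rescale $\zeta$ by $\sqrt{(1+m)/(1-m)}$ and use the generating function of the modified Bessel functions. This gives $\mathcal I=\frac12be^{-b}\Psi$, with

$$
\Psi=u(m)I_1(z)+w_0I_0(z),\qquad
z=\frac{x_t}2\sqrt{1-m^2},\qquad
u(m)=\frac{a+m(w_+-w_-)}{\sqrt{1-m^2}} . \tag{14}
$$

The coefficients of $w_+$, $w_-$ and $w_0$ in $\Psi$ are bounded above and below by positive constants. By (4), $\Psi$ is bounded away from zero, so the error is also a relative error.

**Theorem 3.** *In the scaling regime, for even $M$,*

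$$
Z_{\rm C}(N,M)=\frac{\Gamma\lambda_0^{N-1}}{\mu A\,\xi}\;e^{-x_t/2}\,\Psi\,\big(1+\tilde O(1/N)\big).
$$

For $w_+=w_-$ and $w_0/a=e^{-2K_a}$, the function $\Psi$ is proportional to $e^{K_a}I_1(z)/\sqrt{1-m^2}+e^{-K_a}I_0(z)$. This is the scaling form of the chain in [7, Sec. 5].

## 6 Behavior of the Helmholtz Force

Let $M'$ be even, with $|M'-M|\le2A$, and put

$$
\theta=\frac{M'-M}{\mu A},\qquad \mathcal D=x_t\,\partial_{x_t}+(\theta-m)\,\partial_m .
$$

Fixed total magnetization corresponds to $\theta=0$. Fixed magnetization per site corresponds to $\theta=m$, up to a rounding error $O(1/A)$.

The error in Theorem 3 is too large to allow taking a difference in $N$. We use (13) instead, whose remainder is negligible. Passing from $(N,M)$ to $(N+1,M')$, with the same variable $v$, multiplies its prefactor by $\lambda_0$ and its integrand by

$$
e^{\varepsilon_+-\theta v/N}=1+\frac{q-b-\theta v}N+\tilde O(N^{-2}).
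$$

The function $c_0$ is homogeneous of degree zero in $(v,b)$. Scaling $v$ by $b$ shows that inserting $q-b-mv$ into $\mathcal I/b$ amounts to applying $x_t\partial_{x_t}$. Inserting $-v$ amounts to applying $\partial_m$. Since $\mathcal I/b=\frac12e^{-b}\Psi$, we obtain

$$
\ln\frac{Z_{\rm C}(N+1,M')}{Z_{\rm C}(N,M)}=\ln\lambda_0+\frac1N\,\mathcal D(\ln\Psi-b)+\tilde O(N^{-2}). \tag{15}
$$

It remains to treat the bulk terms in (1). They are

$$
N\ln\lambda_0+\min_v\,[Ng-mv]\qquad\text{and}\qquad
(N+1)\ln\lambda_0+\min_v\,[Ng-mv+(g-\theta v/N)] .
$$

The eigenvalues of $H_0$ remain separated in a fixed complex neighbourhood of any bounded real interval. Hence (8) holds there and may be differentiated. The function $g$ is convex on the real line, and the leading term of (8) is strictly convex. Both minima are therefore attained at

$$
v=\frac{bm}{\sqrt{1-m^2}}+\tilde O(1/N).
$$

The difference of the two minima lies between the values of $g-\theta v/N$ at the two minimizers. The bulk term thus increases by

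$$
\ln\lambda_0+\frac1N\left[\frac{b(1-\theta m)}{\sqrt{1-m^2}}-b\right]+\tilde O(N^{-2})
=\ln\lambda_0+\frac1N\,\mathcal D(z-b)+\tilde O(N^{-2}).
$$

Subtracting this from (15) gives the force.

**Theorem 4.** *For every $d\ge2$, every $0<T<T_c$ and every defect with $|D|\le D_0A$, in the scaling regime,*

$$
N\beta F_{\rm H}=X_{\rm H}+O\!\left(\frac{(\ln N)^C}N\right),\qquad X_{\rm H}=\mathcal D(\ln\Psi-z).
$$

*Explicitly, with the notation (14),*

$$
X_{\rm H}=\frac{1-\theta m}{1-m^2}\,z\left[\frac{uI_1'(z)+w_0I_1(z)}{\Psi}-1\right]+(\theta-m)\,\frac{u'(m)I_1(z)}{\Psi}.
$$

## 7 The Effective Bond of a Defect Plane

Let $D=K_a\,\sigma\cdot\sigma'$. By spin-flip symmetry, $w_+=w_-=(1+\rho)/4$ and $w_0=(1-\rho)/2$, where

$$
\rho=\langle\psi_1|\mathbf T_D|\psi_1\rangle/\Gamma .
$$

In the chain, $\rho=\tanh K_a$. Theorems 1–4 therefore say that the cylinder has the scaling functions of the chain, with $\tanh K_a$ replaced by $\rho$. Reversing $K_a$ multiplies $\mathbf T_D$ by the spin flip, so $\rho$ is odd in $K_a$. We take $K_a\ge0$.

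### 7.1 All dimensions

Place the plane in an infinite cylinder. It separates two halves, in each of which we measure *depth* from the face next to the plane. Take sites $i,i'$ at depth $n$ on opposite sides. By Sec. 3.2, the average over their positions satisfies

$$
\overline{\phi(i\leftrightarrow i')}=2\langle s\psi_0|\mathbf B|s\psi_0\rangle=m_0^2\,\rho+o(1). \tag{16}
$$

A connection requires $E_i$, $E_{i'}$ and an open bond in the plane. All bonds of the plane are closed with probability at least $e^{-2AK_a}$. Equations (2) and (16) give $\rho\le1-e^{-2AK_a}+o(1)$.

For a lower bound, put $l=\lfloor\sqrt L\rfloor$. We first show that in the free box $[0,4l]\times[-4l,4l]^{d-1}$, the origin is connected to depth $2l$ with probability at least a constant $c_*>0$.

Consider the cubes of radius $\lfloor t/4\rfloor$ centred on the axis at depths $t_0\le t\le2l$. For a large fixed $t_0$, fact (F2) shows that all are good with probability at least $1/2$. Their large clusters are then connected. So, with probability at least $1/2$, a fixed neighbourhood of the origin is connected to depth $2l$. The FKG inequality lets us require all edges of that neighbourhood to be open, at a constant cost. This proves the claim.

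Now place disjoint tiles of depth $4l$ and side $10l$ along both faces, in opposite pairs. On the tiles, $\phi$ dominates the product of the free measures. Under that product, each of the $(2l+1)^{d-1}$ central bonds of a pair has both endpoints connected to depth $2l$ with probability at least $c_*^2$. The number of pairs tends to infinity. By Chebyshev's inequality, at least $cA$ bonds have this property with probability $1-o(1)$.

Given the tile edges, the bonds of the plane dominate independent bonds of density $\tanh K_a$. Hence, with probability at least $1-e^{-cAK_a}-o(1)$, some open bond has both endpoints connected to depth $2l$ in their own halves.

With probability $1-o(1)$, the two slabs from depth $\lfloor l/2\rfloor$ to depth $n+L$ are sound at scale $\lfloor l/4\rfloor$. Then such a bond, together with $E_i\cap E_{i'}$, connects $i$ to $i'$. Equations (2) and (16) yield

$$
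1-e^{-cAK_a}-o(1)\le\rho\le1-e^{-2AK_a}+o(1). \tag{17}
$$

### 7.2 Two dimensions

Let $Q_R$ be a half-box of radius $R$ at the free face of a half-plane, wired on its other three sides. As $R\to\infty$, the probability that the origin reaches those sides decreases to the boundary magnetization $m_1$ of the plus state. McCoy and Wu [23] found

$$
m_1^2=\frac{\cosh2K-\coth2K}{\cosh2K-1}.
$$

Put $f=e^{U/2}$. Expanding the bonds of the plane gives the exact identity

$$
\rho=\frac{\sum_{|S|\text{ odd}}(\tanh K_a)^{|S|}\,c_S^2}{\sum_{|S|\text{ even}}(\tanh K_a)^{|S|}\,c_S^2},\qquad
c_S=\frac{\langle f|\sigma_S|\psi_{\nu}\rangle}{\langle f|\psi_0\rangle}, \tag{18}
$$

where $S$ runs over subsets of the face and $\nu\in\{0,1\}$ is the parity of $|S|$.

In the half-infinite cylinder with a free face, $c_S=\langle\sigma_S\rangle$ for even $S$. For odd $S$, Lemma 1 gives $\langle\sigma_S\,s_n\rangle=\mu e^{-n\delta}c_S+o(1)$ uniformly in $S$, where $s_n$ is the magnetization per site at depth $n$. In particular, the $c_S$ are uniformly bounded.

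Fix $|S|=j$, and suppose the points of $S$ are more than $2R$ apart. In the FK event for these correlations, each point must reach the inner sides of its own half-box. Using also (2) when $j$ is odd, we get $c_S\le m_1^j+o(1)$ as $L\to\infty$ and then $R\to\infty$.

Conversely, suppose all points of $S$ reach depth $l$ and the slab of Sec. 7.1 is sound. Then they lie in one cluster. This cluster contains any site $i$ at depth $n$ for which $E_i$ occurs. By FKG and (2),

$$
c_S\ge\phi(0\leftrightarrow\text{depth }l)^j-o(1).
$$

It remains to bound this probability below by $m_1-o(1)$. Consider the two intervals of the face at distances between $L/8$ and $L/4$ from the origin. By the tile estimate, with probability $1-o(1)$ each contains a site connected within its tile to depth $2l$. With probability $1-o(1)$, these two paths are joined by a row of good squares of radius $\lfloor l/4\rfloor$ centred at depth $\lfloor3l/2\rfloor$.

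We thus have an open arc from the face to the face that surrounds the segment from the origin to depth $l$. It lies in the rectangle of width $2L/3$ and depth $4l$ centred laterally at the origin. Condition on the outermost such arc. Inside it, the measure is wired on the arc and free on the face. By monotonicity, the origin reaches the arc, and hence depth $l$, with probability at least $m_1$.

So $c_S\to m_1^j$ for widely separated points. If $LK_a$ stays bounded, the terms of order $j$ in (18) sum to at most $C^{j+1}/j!$, and the fraction of sets containing a close pair tends to zero. By dominated convergence, the numerator and denominator are $\sinh(m_1^2LK_a)+o(1)$ and $\cosh(m_1^2LK_a)+o(1)$. Equation (17) covers large $LK_a$.

**Theorem 5.** *The parameter $\rho$ is odd in $K_a$. For every $d\ge2$ and $0<T<T_c$ it satisfies (17), uniformly in $0\le K_a\le D_0$. For $d=2$, uniformly in $|K_a|\le D_0$,*

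$$
\rho=\tanh\!\big(m_1^2LK_a\big)+o(1).
$$

## 8 Discussion and concluding remarks

The scaling forms found in [7] for a chain near zero temperature govern the entire ordered phase of the Ising model on long cylinders, in every dimension. Theorems 1–4 also cover defects that break spin-flip symmetry. Any admissible defect affects the scaling functions through just two independent numbers, $w_+$ and $w_-$.

For a defect plane of fixed strength, take $h=0$ in one ensemble and $M=M'=0$ in the other. With $z=x_t/2$, Theorems 2, 4 and 5 give the following limits.

| Defect | $\rho$ | $X_{\rm Cas}$ | $X_{\rm H}$ |
|---|---|---|---|
| $K_a>0$ | $1$ | $-x_t/(e^{x_t}+1)$ | $zI_0(z)/I_1(z)-z-1$ |
| $K_a=0$ | $0$ | $0$ | $-I_1(z)/[I_0(z)+I_1(z)]$ |
| $K_a<0$ | $-1$ | $x_t/(e^{x_t}-1)$ | $z[I_1(z)/I_0(z)-1]$ |

* In the chain, the scaling functions vary continuously with $K_a$. For $d\ge2$, an arbitrarily weak fixed coupling acts as a periodic or an antiperiodic boundary condition.
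* The intermediate functions of [7] reappear when $K_a$ is of order $1/A$. For $d=2$, the effective bond is $m_1^2LK_a$.
* For $K_a<0$, the Casimir force is repulsive and the Helmholtz force is attractive at every $x_t$, since $I_1<I_0$.
* For $K_a>0$, the Casimir force is attractive. The Helmholtz function tends to $1$ as $x_t\to0$ and to $-1/2$ as $x_t\to\infty$, so this force changes sign.

The ensemble can therefore reverse the sign of the force in the two- and three-dimensional Ising models, as it does in the chain.

The estimates hold at each fixed $T<T_c$ and are not uniform as $T\to T_c$. They exclude $|m|\to1$, where single-domain states matter. For $d\ge3$, the crossover in $AK_a$ is bounded by (17), but we have not determined its exact shape.
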